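\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{ON SOJOURN TIMES IN JACKSON NETWORKS OF PROCESSOR-SHARING QUEUES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider an arbitrary stable open Jackson network whose nodes use processor sharing, so that customers overtake one another. We find the exact asymptotic form of the tail of the total sojourn time. Either the tail is $Ct^{k-11/6}\exp(-\gamma t-\beta t^{1/3})$, where $\gamma$, $\beta$ and the integer $k$ are given explicitly in terms of the bottleneck nodes, or it is $Ct^je^{-\theta t}$ with $\theta\le\gamma$. The first form holds for every network without feedback. A network with feedback can pass from the second form to the first as its load increases. For $k$ identical queues in tandem, the tail is larger by a factor of order $t^{k-1}$ than it would be if the successive sojourn times were independent.
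\end{abstract}

\section{Introduction}

Under processor sharing (PS) a server divides its capacity evenly among the customers present. Networks of such servers are standard models of computer and communication systems. Their stationary queue lengths have a product form \cite{KE}, but the product form gives only the mean of the time that a customer spends in the network. The distribution of this sojourn time $\V$ is much harder to obtain.

For one $M/M/1$-PS queue the distribution is well understood. Coffman, Muntz and Trotter \cite{CMT} computed its conditional transform. The results of Pollaczek \cite{PO} and Flatto \cite{FL} for random order service, combined with an identity of Cohen \cite{CO}, give
\begin{equation}\label{PF}
\Pr[\V>t]\sim C\,t^{-5/6}\exp\Big\{-(\sqrt\mu-\sqrt\lambda)^2t-3\Big(\frac\pi2\Big)^{2/3}(\lambda\mu)^{1/6}t^{1/3}\Big\},\qquad t\to\infty,
\end{equation}
for arrival rate $\lambda$ and service rate $\mu$. Zhen and Knessl \cite{ZK} obtained the corresponding expansions conditioned on the number of other customers, and treated the $M/G/1$ model in \cite{ZK2}. Mandjes and Zwart \cite{MZ} found logarithmic asymptotics for the $GI/GI/1$ model.

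For networks the classical theory requires that customers do not overtake. Along an overtake-free path of first-in-first-out (FIFO) nodes the successive sojourn times are independent (Walrand and Varaiya \cite{WV}, Melamed \cite{ME}). Simon and Foley \cite{SF} showed that overtaking destroys this. Particular small networks with overtaking were reduced to boundary value problems by Coffman, Fayolle and Mitrani \cite{CFM}, and were expanded in heavy traffic by Knessl and Morrison \cite{KM1,KM2}. Boxma and Daduna \cite{BD} survey the problem. Under PS there is overtaking at every node. To our knowledge no analogue of (\ref{PF}) was known even for two such queues in tandem.

In this paper we obtain the analogue of (\ref{PF}) for every stable open Jackson network of PS nodes. The number of nodes and the routing are arbitrary, and there may be several bottlenecks. Two effects appear that a single queue does not have. When bottlenecks are in series, a long queue can travel through them together with the tagged customer, and this changes the power of $t$. When there is feedback, the term $t^{1/3}$ may be absent in light traffic and present in heavy traffic.

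Some related work concerns other quantities. Ganesh \cite{GA} and Ciucu and Mehri \cite{CM} estimate sojourn time tails in FIFO tandems. For a tandem our exponent $\gamma$ is the relaxation rate of the queue lengths (Blanc \cite{BL}, Dieker and Warren \cite{DW}). For general routing it appears in the bounds of Ignatiouk-Robert and Tibi \cite{IT} on the essential spectral radius, and Section 3 builds on their exponential functions. We also borrow the smoothing of piecewise linear Lyapunov functions \cite{FMMS,DSW}, the twist that makes one node critical \cite{FM}, and the convolution estimates of Chover, Ney and Wainger \cite{CNW}.

Section 2 states the results. In Section 3 we construct Lyapunov functions, and in Section 4 we compare the network with a single queue. Theorem \ref{th1} is proved in Section 5 and Theorem \ref{th2} in Section 6.

\section{Summary of results}

There are $d$ PS nodes. Customers arrive at node $i$ from outside in a Poisson stream of rate $\lambda_i$. Each visit to $i$ requires an independent exponential amount of service with rate $\mu_i$. The customer then moves to $j$ with probability $p_{ij}$, or else leaves. An immediate return can be absorbed in the service requirement, so we take $p_{ii}=0$. We assume that $G=(I-P)^{-1}$ exists and that the throughputs $\nu=\lambda G$ satisfy $0<\rho_i=\nu_i/\mu_i<1$.

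The tagged customer enters at node $i$ with probability proportional to $\lambda_i$ and finds the stationary distribution $\prod_i(1-\rho_i)\rho_i^{x_i}$. Its total time in the network is $\V$. We set
\begin{equation}\label{par}
\Lambda_i=\frac{\nu_i}{G_{ii}},\qquad M_i=\frac{\mu_i}{G_{ii}},\qquad
\gamma_i=\big(\sqrt{M_i}-\sqrt{\Lambda_i}\big)^2,\qquad
\beta_i=3\Big(\frac\pi2\Big)^{2/3}(\Lambda_iM_i)^{1/6}.
\end{equation}
Thus $\Lambda_i$ is the arrival rate of the customers who ever visit $i$, and $1/M_i$ is their mean total requirement there.

Let $\gamma=\min_i\gamma_i$, and call $b$ a \emph{bottleneck} if $\gamma_b=\gamma$. Two nodes are \emph{in series} if almost surely they are visited by the same customers. This relation divides the bottlenecks into classes, which we call \emph{chains}. The parameters (\ref{par}) are constant on a chain. Let $\beta$ be the least $\beta_b$ among the bottlenecks, and let $k$ be the largest size of a chain with $\beta_b=\beta$. If the bottleneck is unique then $k=1$.

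\begin{theorem}\label{th1}
For every network as above there is a constant $0<C<\infty$ such that, as $t\to\infty$:
\begin{enumerate}
\item If $\E e^{\gamma\V}<\infty$, then
\begin{equation}\label{main}
\Pr[\V>t]\sim C\,t^{k-11/6}\exp\big(-\gamma t-\beta t^{1/3}\big).
\end{equation}
\item If $\E e^{\gamma\V}=\infty$, then $\Pr[\V>t]\sim C\,t^je^{-\theta t}$ for some $0<\theta\le\gamma$ and some integer $j\ge0$.
\end{enumerate}
Conditioning on the numbers of other customers found on arrival changes only $C$.
\end{theorem}

The next result gives conditions for each case.

\begin{theorem}\label{th2}
\begin{enumerate}
\item If the routing graph has no cycle, then (\ref{main}) holds. It also holds conditionally on any route that contains a bottleneck, with $\beta$ and $k$ computed from the bottlenecks on that route.
\item Let the arrival rates be $s\lambda_i$, and suppose that exactly one node reaches load one at the stability limit $s=s_*$. Then (\ref{main}) holds for all $s<s_*$ close enough to $s_*$.
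\item If a node that minimizes $M_i$ lies on a cycle, then case 2 of Theorem \ref{th1} holds for all small enough $s$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Consider $M/M/1$-PS queues in tandem with arrival rate $\lambda$. Let the smallest service rate be $\mu>\lambda$, and let it occur at exactly $k$ nodes. Then $\Pr[\V>t]$ is asymptotic to a positive constant times $t^{k-1}$ times the right side of (\ref{PF}).
\end{corollary}

In a tandem of $k$ identical nodes each sojourn time has the tail (\ref{PF}). By (\ref{conv}) below, a sum of $k$ independent copies has a tail of that same order. Assuming independence therefore underestimates the true tail by a factor of order $t^{k-1}$.

The proof follows this picture. A long sojourn is spent in one large queue at a bottleneck, while the other queues stay short. The large queue can move on to the next bottleneck of its chain at only a constant cost in probability. The free choice of the times of the $k-1$ moves gives the factor $t^{k-1}$. We do not obtain closed forms for $C$, or for $\theta$ and $j$ in case 2.

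\section{Lyapunov functions}

We write $c,C,\delta$ for positive constants that may change from line to line, and $f\asymp g$ if $cg\le f\le Cg$. The vector $X(t)$ of queue lengths includes the tagged customer. It is an ordinary Jackson process, with generator $\LL$. We put $|x|=\sum_ix_i$, and call $\{ne_b:n\ge1\}$ the \emph{axis} of the bottleneck $b$. Let
$$z_i=\rho_i^{-1/2},\qquad \alpha_i=z_i-1=\sqrt{\gamma_i/\Lambda_i},\qquad q_{ij}=G_{ij}/G_{jj},\qquad R_{ij}=q_{ij}\sqrt{\Lambda_i/\Lambda_j}.$$
Here $q_{ij}$ is the probability that a customer at $i$ is at $j$ now or later. Since $\Lambda_j\ge\Lambda_iq_{ij}$, we have $R_{ij}\le\sqrt{q_{ij}}\le1$.

Write $i\prec j$ if $i\ne j$ and $R_{ij}=1$, that is, if $q_{ij}=1$ and $\Lambda_i=\Lambda_j$. Such nodes are in series. Because customers leave, $i\prec j$ excludes $j\prec i$. Conversely, if $i$ and $j$ are in series and some route reaches $i$ first, then $q_{ij}=1$. So $\prec$ orders each chain linearly, and both first visits and last visits occur in this order. The time-reversed network \cite{KE} has the reversed routes and the same parameters (\ref{par}), so it has the opposite order. We denote its hitting probabilities by $q^*_{ij}$.

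For a vector $a\ge Pa$ let $h_a(x)=\prod_i(1+a_i)^{x_i}$ and $y_j=\sqrt{\Lambda_j}\,G_{jj}(a-Pa)_j\ge0$. Then $\sqrt{\Lambda_i}\,a_i=(Ry)_i$, and direct calculation gives
\begin{equation}\label{Lh}
\frac{\LL h_a(x)}{h_a(x)}=-\sum_j\frac{y_j}{\sqrt{\Lambda_j}}\Big(\frac{M_j1\{x_j>0\}}{1+a_j}-\Lambda_j\Big).
\end{equation}
Let $-\Gamma(a)$ be the right side when all nodes are busy. From $z_j^2/(1+a_j)\ge2z_j-1-a_j$ we get
\begin{align}
\Gamma(a)&\ge\sum_jy_j\big(2\sqrt{\gamma_j}-(Ry)_j\big)\label{G1}\\
&=\gamma-\big(|y|-\sqrt\gamma\big)^2+2\sum_jy_j\big(\sqrt{\gamma_j}-\sqrt\gamma\big)+\sum_{i,j}(1-R_{ij})y_iy_j.\label{G2}
\end{align}
For a bottleneck $j$ put $a^j=\alpha_jq_{\cdot j}$ and $h_j=h_{a^j}$. Then
\begin{equation}\label{hj}
(\LL+\gamma)h_j=\chi\,h_j\,1\{x_j=0\},\qquad \chi=\alpha_jz_j\Lambda_j .
\end{equation}
Multiplying the rate of every transition $x\to x'$ by $h_j(x')/h_j(x)$ gives another Jackson network, the \emph{$j$-twisted} network.

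\begin{lemma}\label{stab}
Let $i\preceq j$ be bottlenecks with no bottleneck strictly between them. If $i$ and $j$ are kept permanently busy in the $j$-twisted network, the other nodes form a stable Jackson network. If $i\ne j$, the long-run net input rates at $i$ and $j$ are $-\chi$ and $\chi$.
\end{lemma}

\begin{proof}
Let $\zeta_l=1+\alpha_jq_{lj}$ and $\zeta^*_l=1+\alpha_jq^*_{li}$, with value $1$ outside the network. Both equal $z_j$ at $i$ and at $j$. The first is harmonic for the routing except at $j$. The second is harmonic for the reversed routing except at $i$. Hence the flows $\nu_l\zeta_l^*p_{lm}\zeta_m$ from $l$ to $m$ solve the twisted traffic equations, and they leave the imbalances $-\chi$ at $i$ and $\chi$ at $j$.

The load of another node $l$ is $\rho_l\zeta_l\zeta_l^*$. Now $\zeta_l=1+R_{lj}\sqrt{\gamma/\Lambda_l}\le z_l$, with equality only for bottlenecks $l\preceq j$. Likewise $\zeta_l^*\le z_l$, with equality only for bottlenecks $l\succeq i$. So the load is less than one.
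\end{proof}

Let $\hat x$ denote the queue lengths at these other nodes, and $T_0$ the time until they are all empty. A stable Jackson network is exponentially ergodic \cite{FMMS}, so $\Phi(\hat x)=\E_{\hat x}e^{cT_0}$ is finite for small $c$. It has drift $-c\Phi$ at $\hat x\ne0$. It follows that one transition multiplies $\Phi$ by at most a constant. Also $\log\Phi\asymp|\hat x|$, since $\hat x$ can be reached from $0$ in $d|\hat x|$ transitions and needs at least $|\hat x|$ to empty. The drift stays below $-c\Phi/2$ if the rates are multiplied by factors close to one. Since $\Phi$ is increasing, this remains true when $i$ or $j$ is idle.

\begin{lemma}\label{lyap}
Let $\omega$ be an integer vector that vanishes off the bottlenecks and decreases strictly along each chain. Let $u_i=\alpha_i(1+\kappa\omega_i)$, with $\kappa>0$ small enough.

(a) There is a function $W\asymp\max\{h_a:Pa\le a\le u\}$ such that $(\LL+\gamma+\delta)W\le0$ at all but finitely many states off the axes. For each bottleneck $b$ we have $u_bq_{\cdot b}\le u$, so that $W(ne_b)\asymp(1+u_b)^n$.

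(b) For each bottleneck $j$ there is a function $Y_j\asymp h_je^{-cx_j}$ such that
$$(\LL+\gamma+\delta)Y_j\le CW+C\sum_{l\prec j}h_l\,1\{x_m\le C\text{ whenever }q_{ml}\ne q_{mj}\},$$
where the sum is over bottlenecks.
\end{lemma}

\begin{proof}
For any $u\ge0$ let $\PP=\{a:Pa\le a\le u\}$ and $U(x)=\max_{a\in\PP}\log h_a(x)$, $x\in\mathbb R^d$. This function is convex and Lipschitz. Its gradient, where it exists, is $(\log(1+a_i))_i$ for the maximizer $a$. Take a smooth probability density $\varphi$ supported in $(0,1)^d$ and set
$$Z(x)=\exp\int U(x-rw)\varphi(w)\,dw\asymp e^{U(x)}.$$
The second derivatives of $\log Z$ are $O(1/r)$, and $\LL h_a/h_a$ is convex in $(\log(1+a_i))_i$. If $x_j=0$ and $x'\in x-(0,r)^d$, then $x'_j<0$. A maximizer at $x'$ then has $y_j=0$, since otherwise $a_j$ could be lowered. So idle nodes play no part in (\ref{Lh}), and Jensen's inequality gives
\begin{equation}\label{smooth}
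\LL Z(x)/Z(x)\le C/r-\inf\big\{\Gamma(a):a\text{ is a maximizer at some }x'\in x-(0,r)^d\big\}.
\end{equation}
Suppose that such a maximizer can be moved within $\PP$ in a direction $e$ with $0\le e\le1$ and $e_m=1$. Then $\sum_lx_l'e_l/(1+a_l)\le0$, and hence $x_m\le Cr$.

(a) Consider a maximizer with $\Gamma(a)\le\gamma+\kappa^2$. If $a_i<u_i$ for all $i$, the directions $q_{\cdot m}$ show that $|x|\le Cr$. Otherwise $|y|\ge\max_i(Ry)_i\ge\sqrt\gamma-O(\kappa)$, while (\ref{G1}) gives $|y|\le\sqrt\gamma+O(\kappa)$. So the two sums in (\ref{G2}) are $O(\kappa^2)$. As $R_{ij}+R_{ji}<2$ for $i\ne j$, there is a bottleneck $b$ with $y_i=O(\kappa^2)$ for all $i\ne b$. Therefore
$$\frac{a_i}{u_i}=\frac{y_bR_{ib}}{\sqrt{\gamma_i}\,(1+\kappa\omega_i)}+O(\kappa^2).$$
By the choice of $\omega$, the value at $i=b$ exceeds all the others by at least $c\kappa$. Thus $a_i<u_i$ for $i\ne b$, and $y_b>0$. For $m\ne b$ let $e^m_l$ be the probability of reaching $m$ before $b$ from $l$. The direction $e^m$ is feasible, so $x_m\le Cr$. For large $r$ we conclude that $\LL Z\le-(\gamma+\kappa^2/2)Z$, except within a bounded distance of the axes.

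Near axis $b$ we use $Z_b=h_{u_bq_{\cdot b}}\Phi^\eta$, where $\Phi$ belongs to $i=j=b$ and $\eta=\kappa^{3/2}$. We have $\Gamma(u_bq_{\cdot b})=\gamma-O(\kappa^2)$. By concavity $\Phi^\eta$ has twisted drift at most $-c\eta\Phi^\eta$. Hence $\LL Z_b\le-(\gamma+\kappa^2)Z_b$ when $x_b>0$ and $\hat x\ne0$.

The last display also shows that $u_bq_{\cdot b}+c\kappa\sum_{m\ne b}e^m\in\PP$, so $Z_b\le CZe^{-c\kappa|\hat x|}$. Thus $\LL Z_b$ is negligible compared with $Z$ when $x_b=0$ and $|x|$ is large. Within a bounded distance of axis $b$ we have $\LL Z\le CZ_b$. The function $W=Z+C\sum_bZ_b$, with $C$ large, has the required properties.

(b) Now let $u$ be $a^j$ with its $j$th coordinate slightly lowered, so that $u\ge Pu$ and $u_j>a^l_j$ for $l\prec j$. Let $Y_j$ be the corresponding $Z$. Then $Y_j\asymp h_u$, and every maximizer in (\ref{smooth}) satisfies $h_a(x)\asymp h_u(x)$.

By the calculation in (a) with $\kappa=0$, the only $a\in\PP$ with $\max_ia_i/\alpha_i=1$ and $\Gamma(a)\le\gamma$ are the $a^l$ for bottlenecks $l\prec j$. By compactness there is $\delta>0$ such that each $a\in\PP$ has one of three properties: $\Gamma(a)\ge\gamma+2\delta$, or $a\le(1-\delta)\alpha$, or $a$ lies within a prescribed small distance of some such $a^l$.

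If all the maximizers have the first property, we use (\ref{smooth}) with $r$ large. If one has the second, then $Y_j(x)\le CW(x)$. If one has the third, then $h_a(x)\asymp h_u(x)$ bounds $x_m$ whenever $a^l_m<u_m$, that is, whenever $q_{ml}\ne q_{mj}$. In that case $Y_j(x)\le Ch_l(x)$. Since always $\LL Y_j\le CY_j$, the claim follows.
\end{proof}

\section{Excursions from the bottleneck axes}

A state $\xi$ consists of $x$ and the position of the tagged customer. Fix a large $L$. Let $F$ be the finite set of states with $|x|\le L$, and let $E$ be the set of the other states on the axes. We write the latter as $(b,n)$, where $x=ne_b$, and call $n$ the \emph{level}.

A \emph{step} ends at the first jump time $\tau$ at which $X$ lands on an axis or in $\{|x|\le L\}$. Let $\ell(t)$ count the jumps up to time $t$, and let $\ell=\ell(\tau)$. Put $h(b,n)=z_b^n$ on $E$ and $h=1$ on $F$. For $t\ge0$ define
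\begin{align*}
Q(\xi,\xi',t)\,dt&=e^{\gamma t}\,\frac{h(\xi')}{h(\xi)}\,\Pr\nolimits_\xi[\tau\in dt,\ \V>\tau,\ \text{the step ends in }\xi'],\\
\sigma_0(\xi,t)&=e^{\gamma t}\Pr\nolimits_\xi[\tau>t,\ \V>t]/h(\xi).
\end{align*}
We also allow $\xi=*$, the initial distribution, with $h(*)=1$. Kernels act by summing over states and convolving in time, and a bar denotes the integral over time. Thus
\begin{equation}\label{series}
e^{\gamma t}\Pr[\V>t]=\sum_{r\ge0}Q^r\sigma_0(*,t).
\end{equation}

Let $A$ be a large constant. We let $K$ be the part of $Q$ due to the following steps from $(i,n)\in E$ to $(j,m)\in E$, and we write $K_{ij}$ for its blocks:
\begin{itemize}
\item steps along an axis, with $j=i$ and $\ell\le n/2$;
\item \emph{transfers}, with $i\prec j$, $\tau+\ell\le An$ and $m\ge n/A$.
\end{itemize}
A function $\sigma\ge0$ on $E\times[0,\infty)$ is \emph{localized} if $\sigma\le Ce^{-\delta(n+t)}$ at level $n$.

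\begin{lemma}\label{rest}
On $E\times E$ we have $Q-K\le Ce^{-\delta(n+m+t)}$, with $C$ and $\delta$ independent of $L$. The functions $\sigma_0$ and $Q(\cdot,\xi',\cdot)$, for fixed $\xi'$, are localized. For $\xi\in F\cup\{*\}$ we have $\sigma_0(\xi,t)\le Ce^{-\delta t}$, and $Q(\xi,\xi',t)\le Ce^{-\delta(m+t)}$ if $\xi'$ has $m$ customers.
\end{lemma}

\begin{proof}
The first holding time in a nonempty state has rate greater than $\gamma$. After it we apply Lemma \ref{lyap}(a). Since $W$ changes by a bounded factor at each jump, for small $\delta$ we get
\begin{equation}\label{mom}
\E_x\big[e^{(\gamma+\delta)t+\delta\ell(t)}W(X(t));\ \tau>t\big]\le CW(x),\qquad x\ne0.
\end{equation}
The rates are bounded, so this also bounds the density of the final jump. We now make four choices of $\omega$.

With $\omega_i<0$ we obtain
\begin{equation}\label{short}
e^{\gamma t}\Pr\nolimits_{ne_i}[\tau>t]\le Cz_i^ne^{-\delta(n+t)}.
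\end{equation}
This gives the second assertion. For large $A$ it also bounds the steps with $m<n/A$.

Unless $i\prec j$, we may take $\omega_i=0\le\omega_j$. The steps with $\ell$ jumps then contribute at most $Ce^{-\delta(t+\ell)}$. Those not in $K$ have $\ell\ge(n+m)/5$.

If $i\prec j$ we take $\omega_j=0$ and obtain $Ce^{Cn-\delta(t+\ell)}$. Since $\ell\ge m$, this bounds the steps with $t+\ell>An$.

Finally, taking $\omega_b>0$ at all bottlenecks gives the last assertion. Here $W$ has finite mean under $*$ because $\rho_i(1+u_i)<1$.
\end{proof}

\subsection*{The comparison queue}

Fix a chain and drop the index from its parameters $\Lambda,M,z,\alpha$. For $b$ in the chain let
$$D=\sqrt{\Lambda M},\qquad g_p(t)=(1+t)^{p-5/6}e^{-\beta_bt^{1/3}}\quad(t\ge0).$$
Consider the $M/M/1$-PS queue with rates $\Lambda$ and $M$. Let $w(n,t)$ be $z^{-n}e^{\gamma t}$ times the sojourn time density given $n-1$ other customers. Then $w(n,0)=Mz^{-n}/n$ and $\partial_tw=\DD w$, where
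$$\DD f(n)=D\big[f(n+1)+(1-1/n)f(n-1)-2f(n)\big].$$
We use the following consequence of Pollaczek's integral formula \cite[Theorem 2.2, case 5, and Section 4]{ZK}. There is a positive sequence $\psi$ such that
\begin{equation}\label{ZK}
w(n,t)\sim\psi(n)g_0(t)\quad(n\text{ fixed},\ t\to\infty),\qquad \psi(n)\sim c\,n^{-1/4}e^{2\sqrt n}\quad(n\to\infty).
\end{equation}
For small $\epsilon>0$ and all real $t$ define
$$v(n,t)=\int_0^\infty w(n,s)\,\frac\epsilon2e^{-\epsilon|t-s|}\,ds.$$
Then $v(n,t)\sim\psi(n)g_0(t)$, and $\bar v=\bar w$ does not depend on $\epsilon$. From now on $o(1)$ refers to the joint limit $n\to\infty$, $\epsilon\to0$, and is uniform in $t$.

\begin{lemma}\label{vlem}
We have $\bar v\le C$, $v\le C\min(1,e^{\epsilon t})$, and $v(n+1,t)/v(n,t)=1+o(1)$. For each $\eta>0$ and all small enough $\epsilon$,
\begin{equation}\label{slow}
v(m,s)\le C_\eta\,e^{\eta(|m-n|+|s-t|)}v(n,t),\qquad 0\le(\partial_t-\DD)v\le Cn^{-2}v.
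\end{equation}
\end{lemma}

\begin{proof}
The operator $\DD$ generates a sub-Markov semigroup and $w(\cdot,0)\le-C\DD1$. So $\bar w\le C$, which gives the first two bounds. Clearly $|\partial_tv|\le\epsilon v$ and $(\partial_t-\DD)v=w(n,0)\frac\epsilon2e^{-\epsilon|t|}$. Thus $\DD v\le\epsilon v$, which bounds the ratios of neighboring values above and below. As $n\to\infty$ and $\epsilon\to0$, any limit of $v(n+\cdot,t)/v(n,t)$ is a positive concave sequence on $\mathbb Z$, hence constant. This proves the ratio limit and the first part of (\ref{slow}). The second part follows from the first, because $\epsilon e^{-\epsilon|t|}\le Cv(1,t)$.
\end{proof}

\subsection*{Steps along an axis}

Consider a step of the $b$-twisted network with $b$ permanently busy, and write $\tilde\E$ for its expectation. Let $\Delta$ be the change of level and $\bar\tau_b=\tilde\E\tau$. By Lemma \ref{stab}, $\tau+\ell$ has an exponential moment. For $n>2L$,
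\begin{equation}\label{Kbb}
K_{bb}f(n,t)=\tilde\E\big[\Pi\,f(n+\Delta,t-\tau);\ \ell\le n/2\big],
\end{equation}
where $\Pi$ is the conditional probability that the tagged customer survives the step. For $L<n\le2L$ and $f\ge0$ the right side is an upper bound. The next lemma shows that shifting the level turns $v$ into a supersolution or a subsolution.

\begin{lemma}\label{diag}
We have $\tilde\E\Delta=0$. There is an integer $n_*$ such that, for all large $L$ and small $\epsilon$, the functions $v^\pm(n,t)=v(n\pm n_*,t)$ satisfy
\begin{equation}\label{subsuper}
K_{bb}v^+\le(1-n^{-2})v^+\quad(n>L),\qquad K_{bb}v^-\ge v^-\quad(n>2L).
\end{equation}
Moreover, if $f\ge0$ and $\bar K_{bb}f\le f$, then $f(n\pm1)\le(1+Cn^{-1/4})f(n)$ for large $n$.
\end{lemma}

\begin{proof}
Whenever a customer enters the network or leaves $b$, reveal whether it will come to $b$ afterwards. Let $N^+$ count the external arrivals that will reach $b$, and let $N^-$ count the final departures from $b$. With $b$ busy, these are independent Poisson processes of rates $\Lambda$ and $M$, and $\Delta=N^+_\tau-N^-_\tau$. The density $e^{\gamma s}z^{N_s^+-N_s^-}$ agrees at time $\tau$ with that of the twist. Under it both processes have rate $D$. In particular $\tilde\E\Delta=0$.

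We compute $\Pi$ given this enlarged history. While the tagged customer is at $b$, each completion there is its own with probability $1/(n+O(\ell))$. It fails to survive exactly when it makes a final departure. Hence
$$\Pi=1-N^-_\tau/n+O(\ell^2/n^2).$$
Let $N_s=n\pm n_*+N_s^+-N_s^-$. Let $\Pi^\pm_s$ be the product of $1-1/N_{s'-}$ over the jump times $s'\le s$ of $N^-$. The process $\Pi_s^\pm v(N_s,t-s)$ has drift $\Pi^\pm_s(\DD-\partial_t)v$. Stop it at $\tau$, or earlier if the number of jumps exceeds $n/2$. By (\ref{slow}) and the exponential moment,
$$\tilde\E\big[\Pi^\pm_\tau v^\pm(n+\Delta,t-\tau);\ \ell\le n/2\big]=\big(1+O(n^{-2})\big)v^\pm(n,t).$$
On the other hand,
$$\Pi-\Pi^\pm_\tau=\mp\frac{n_*N_\tau^-}{n(n\pm n_*)}+O(\ell^2/n^2).$$
For $n\ge10n_*$ the constants do not depend on $n_*$. Since $N_\tau^-\ge1$ with positive probability, a large $n_*$ gives (\ref{subsuper}).

Finally, $\bar K_{bb}$ is the random walk with increment $\Delta$, killed with probability $O(1/n)$ per step. The walk is irreducible, with mean zero and finite variance. So it hits a given neighbor within $r$ steps with probability $1-O(r^{-1/2})$ \cite[\S32]{SP}. Take $r=\lfloor\sqrt n\rfloor$. The probability of being killed or of falling below $n/2$ in these steps is $O(n^{-1/2})$. Optional stopping gives the last assertion.
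\end{proof}

\subsection*{Transfers}

\begin{lemma}\label{trans}
Let $i\prec j$ be bottlenecks with $r$ bottlenecks strictly between them, and let $f=v^\pm$. For small $\epsilon$ we have $K_{ij}f\le Cn^rf$. If $r=0$, there is a constant $0<\Theta_i<\infty$ such that $K_{ij}f=(\Theta_i+o(1))f$. In that case, for each $\eta>0$, the transfers with $|m/n-1|>\eta$ contribute $o(1)f$.
\end{lemma}

\begin{proof}
For bounded $n$ we use (\ref{slow}), so let $n$ be large. Replace $f(m,\cdot)$ by $f(\lfloor n/A\rfloor,\cdot)$ for $m<n/A$. This does not affect $K_{ij}f(n,t)$, and it makes all ratios of neighboring values $1+o(1)$. Normalize so that $z^nf(n,t)=1$.

\emph{The upper bound.} Let $l\succeq i$ be a bottleneck. Mark the customers of $x$ independently, each one at node $p$ with probability $zq_{pl}/(1+\alpha q_{pl})$. Let $N_l(x)$ be the number marked, and put $f_l(x,\cdot)=\E f(N_l(x),\cdot)$. A transition changes $f_l$ by a factor $1+o(1)$. Write $\MM=\LL+\gamma-\partial_t$ and $\DD_0f(m)=D[f(m+1)+f(m-1)-2f(m)]$. Then
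\begin{equation}\label{inter}
\MM(h_lf_l)=h_l\,\E\big[(\DD_0-\partial_t)f(N_l(x),\cdot)\big]\qquad\text{if }x_l>0.
\end{equation}
Indeed, for $f(m)=s^m$ we have $h_lf_l=h_a$ with $a=(zs-1)q_{\cdot l}$, and (\ref{inter}) is (\ref{Lh}). The general case follows by linearity. By Lemma \ref{vlem}, $(\DD_0-\partial_t)f=(D+o(1))f/m$ for $m>n/A+1$. At lower levels it is $O(f(0,\cdot))$.

Take $W$ with $\omega_i=0$, so that $h_l\le CW$ for $l\preceq i$. On the set in Lemma \ref{lyap}(b), the marks for $l$ and $j$ can be coupled to differ on boundedly many customers, so $f_j\le Cf_l$ there. Also $h_j\le CY_j$ when $x_j=0$. Therefore
\begin{align}
\MM(h_jf_j)&\le C_1h_jf_j/n+CY_jf_j+Cz^{n/A}f(0,\cdot),\label{d1}\\
\MM(Y_jf_j)&\le-cY_jf_j+CWf_j+C\sum_{i\prec l\prec j}h_lf_l.\label{d2}
\end{align}
Let $I[\phi]=\E_{ne_i}\int_0^{\tau\wedge An}e^{\gamma s}\phi(X(s),t-s)\,ds$. By (\ref{mom}), $I[Wf_j]\le C$, even with an extra factor $e^{cs}$ in the integrand. By (\ref{short}), $I[z^{n/A}f(0,\cdot)]=o(1)$ if $A$ is large. Apply Dynkin's formula to (\ref{d2}), and to (\ref{d1}) with the discount factor $e^{-2C_1s/n}$. This gives
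$$I[Y_jf_j]\le C+C\sum_{i\prec l\prec j}I[h_lf_l],\qquad \frac{K_{ij}f}{f}+\frac{I[h_jf_j]}n\le C+CI[Y_jf_j].$$
Induction on $r$ proves the upper bound.

\emph{Late idleness is negligible.} Now let $r=0$, and let $\tau'$ be the first time after $S$ at which $j$ is idle. By (\ref{d2}) with the factor $e^{cs}$,
$$\E\big[e^{\gamma\tau'}(Y_jf_j)(X(\tau'),t-\tau');\ \tau'<\tau\wedge An\big]\le Ce^{-cS}.$$
At $\tau'$ we have $h_j\le CY_j$. Repeating the two Dynkin estimates from time $\tau'$ shows that the transfers with $\tau'<\tau$ contribute at most $Ce^{-cS}+o(1)$ to $K_{ij}f/f$.

\emph{The limit.} Change measure by multiplying the rate of $x\to x'$ at time $s$ by the ratio $(h_jf_j)(x',t-s)/(h_jf_j)(x,t-s)$. The new rates are $1+o(1)$ times those of the $j$-twisted network. Under the new law, $K_{ij}f/f$ is the expectation of $\exp\int_0^\tau\Upsilon\,ds$ over the event of a transfer that the tagged customer survives, where $\Upsilon=\MM(h_jf_j)/(h_jf_j)$. By (\ref{hj}), $\Upsilon=\chi1\{x_j=0\}+o(1)$. By (\ref{inter}),
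\begin{equation}\label{pot}
\frac{D+o(1)}{|x|}\le\Upsilon\le\frac{D+o(1)}{x_i+x_j}\qquad\text{if }x_j>0\text{ and }x_i+x_j\ge n/2.
\end{equation}

The function $\Phi$ for the pair $i,j$ shows that the other queues $\hat X(s)$ have a uniformly bounded exponential moment. Let $B_i(x)$ be the expected number of customers of $x$ that are at $i$ or reach $i$ before $j$ under the twisted routing, and define $B_j$ symmetrically. These linear functions differ from $x_i$ and $x_j$ by at most $|\hat x|$. Service at the other nodes contributes only $o(1)$ to their drifts. By Lemma \ref{stab} the drifts are thus $-\chi+o(1)$ and $\chi+o(1)$ while both nodes are busy. Idleness of $j$ can only raise the drifts of $B_j$ and $B_i+B_j$. Idleness of $i$ changes the drift of $B_i+B_j$ by only $o(1)$.

It follows, first, that $X_i+X_j$ falls below $n/2$ before time $An$ with probability at most $e^{-cn}$. On the paths where $j$ is busy after $S$, the weight $\exp\int\Upsilon$ is at most $e^{CS+o(n)}$ on that event. By (\ref{pot}) it is at most $Ce^{CS}$ off that event. So for fixed $S$ we may use bounded convergence.

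Second, we apply the martingale law of large numbers to $B_i$ and $B_j$. The last idle time of $j$ before $i$ empties is tight, and
$$X(ns)/n\to(1-\chi s)e_i+\chi s\,e_j\qquad\text{uniformly for }0\le s\le1/\chi,\text{ in probability}.$$
By Lemma \ref{stab} with $i=j$, axis $j$ is then reached in a further time $o(n)$. Hence, unless $X$ returns to axis $i$ during the initial phase, we have $\tau/n\to1/\chi$ and $m/n\to1$. For large $A$ the restriction $\tau+\ell\le An$ then holds with probability tending to one. By (\ref{pot}), the part of $\int\Upsilon$ after the initial phase tends to $D/\chi$.

On the time scale $n$ the tagged customer leaves $i$ and $j$ at rates proportional to $1/(1-\chi s)$ and $1/s$. It follows the twisted routing, and each of its visits to another node takes time $o(n)$. So its position converges, for $s<1/\chi$, to a time-inhomogeneous Markov chain on $\{i,j,\text{outside}\}$ started at $i$. This limit is independent of the initial phase. The customer can leave only after a service at $j$, and such services have bounded rate near $s=1/\chi$. Its survival probability therefore has a limit $\Theta'>0$.

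On bounded time intervals the process converges in total variation to the $j$-twisted network with $i$ permanently busy and the other nodes initially empty. In that network $X_j\to\infty$. Let $J$ be the total idle time of $j$. Let $\Omega$ be the event that after the first jump the other nodes are never all empty, which has positive probability. Letting $S\to\infty$, we obtain the limit
$$\Theta_i=\Theta'\,e^{D/\chi}\,\E\big[e^{\chi J};\Omega\big].$$
It is positive, and it is finite by the upper bound.
\end{proof}

\section{Derivation of Theorem 2.1}

Let $g(t)=(1+t)^{k-11/6}e^{-\beta t^{1/3}}$. For $s\le t/2$ we have $t^{1/3}-(t-s)^{1/3}\le(2^{1/3}-1)s^{1/3}$. Hence
\begin{equation}\label{conv}
g*g\le Cg,\qquad \lim_{S\to\infty}\ \sup_{t\ge2S}\frac1{g(t)}\int_S^{t-S}g(s)g(t-s)\,ds=0.
\end{equation}
We first prove convergence in an averaged sense. Given sequences $t_r,S_r\to\infty$ and a free ultrafilter, define a \emph{mean} on the functions $0\le f\le Cg$ by
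$$[f]=\lim_r\frac1{S_r}\int_{t_r}^{t_r+S_r}\frac{f(t)}{g(t)}\,dt,$$
the limit being taken along the ultrafilter. A mean is unchanged when $f$ is shifted in time. With (\ref{conv}) this gives
\begin{equation}\label{leib}
[f_1*f_2]=[f_1]\bar f_2+\bar f_1[f_2].
\end{equation}
This also holds if $f_2$ has an exponentially decaying part on $t<0$.

We call $f$ \emph{regular} if $0\le f\le Cg$ and $[f]$ is the same for all means. Regular functions are closed under sums, convolutions, and limits in the norm $\|f\|=\sup|f|/g$. Let $\GG=\sum_{r\ge0}K^r$.

\begin{proposition}\label{green}
Let $i\preceq j$ be bottlenecks, and let $p$ be the number of bottlenecks $l$ with $i\prec l\preceq j$. Let $\sigma$ be localized and carried by axis $j$. Then $\GG\sigma(i,n,\cdot)$ is regular, and for each $\eta>0$
\begin{equation}\label{gb}
\GG\sigma(i,n,t)\le C_\eta e^{\eta n}g_p(t).
\end{equation}
If $g_p=g$ and $\bar\sigma>0$ at every level, then $[\GG\sigma(i,n)]>0$ for large $n$.
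\end{proposition}

\begin{proof}
Relabel the bottlenecks from $i$ to $j$ as $p,p-1,\dots,0$, and write $u=\GG\sigma$.

\emph{Barriers.} Put $c_0=1$ and $c_l=\Theta_lc_{l-1}/(l\bar\tau_l)$. Fix a small $\eta>0$ and let $\Xi=t+2T+Bn$. On axis $l$ define
$$f^+=(1+\eta)^lc_l\,\Xi^l\,v^+\,1\{t\ge-T\},\qquad f^-=(1-\eta)^lc_l\,(t-lBn)_+^l\,v^-,$$
with $f^-=v^-$ on axis $0$. We choose $B$ large, then $\epsilon$ small and $n_0>2L$ large, and then any large enough $T$. We claim that
\begin{equation}\label{barrier}
(I-K)f^+\ge n^{-2}f^+1\{l=0\}\quad(n>L),\qquad (I-K)f^-\le0\quad(n\ge n_0).
\end{equation}
For $l=0$ this is (\ref{subsuper}), so let $l\ge1$. A step along the axis changes $\Xi$ by $B\Delta-\tau$, which has mean $-\bar\tau_l$. By Taylor's formula, (\ref{Kbb}) and (\ref{subsuper}), for $t\ge-T$,
$$(I-K_{ll})f^+\ge(1+\eta)^lc_l\big(n^{-2}\Xi+l\bar\tau_l-o(1)\big)\Xi^{l-1}v^+.$$
For fixed $B$ the term $o(1)$ is bounded, and uniform in $T$. A transfer multiplies $\Xi$ by at most $\max(1,m/n)\le A$. Since $n\le\Xi/B$, Lemma \ref{trans} bounds the total contribution of the transfers by
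$$\big((1+\eta)^{l-1}c_{l-1}\Theta_l+o(1)+C/B\big)\Xi^{l-1}v^+.$$
This proves the first inequality for $n\ge n_0$. For $n<n_0$ the term $n^{-2}\Xi$ dominates when $T$ is large.

For the second inequality we may assume that $\Xi'=t-lBn>0$. Convexity of $x_+^l$ and (\ref{subsuper}) give
$$(I-K_{ll})f^-\le(1-\eta)^lc_l\big(l\bar\tau_l+o(1)\big)\Xi'^{\,l-1}v^-.$$
If $B\ge2A$, a transfer with $m\le(1+1/(2p))n$ has $t-\tau-(l-1)Bm\ge\Xi'$. So the transfers to axis $l-1$ contribute at least $(1-\eta)^{l-1}c_{l-1}(\Theta_l-o(1))\Xi'^{\,l-1}v^-$. This proves (\ref{barrier}).

By (\ref{slow}), $\sigma\le Cn^{-2}v^+$. Hence $u\le Cf^+$, which gives (\ref{gb}) and also
\begin{equation}\label{ubar}
\bar u(0,m)\le C\bar v(m)\le C.
\end{equation}
If $g_p\ne g$, then $g_p/g\to0$ and all means of $u(p,n)$ vanish. From now on $g_p=g$. We may also assume that $\sigma$ is carried by finitely many levels, since its part above level $N$ is at most $e^{-cN}$ times a fixed localized function.

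\emph{Matching at a high level.} Take $L'\ge n_0$ large and above the support of $\sigma$. For $n>L'$ let $H(n,m,t)$ be the total $K$-weight of the paths from $(p,n)$ that first enter the levels $(L,L']$ of axis $0$ at level $m$ and time $t$. The last step is a localized function, so $H\le Cg$ for fixed $n$ by (\ref{gb}). The paths whose last step is a transfer contribute only $O(g_{p-1})$, and so have mean zero.

Fix a mean. Below, $O(1)$ denotes a term that is bounded as $n\to\infty$. We have $u=Hu$ at $(p,n)$, so by (\ref{leib})
\begin{equation}\label{m1}
[u(p,n)]=\sum_m[H(n,m)]\,\bar u(0,m)+O(1).
\end{equation}
Indeed, the terms $\bar H(n,m)[u(0,m)]$ vanish if $p\ge1$, and $\sum_m\bar H\le1$ if $p=0$. Next, $f^+\ge Hf^+$. Taking means and letting $T\to\infty$ gives
\begin{equation}\label{m2}
\sum_m[H(n,m)]\,\bar v^+(m)\le(1+\eta)^pc_p\,\psi(n+n_*).
\end{equation}

Iterating the second part of (\ref{barrier}), one axis at a time, gives
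$$f^-\le Hv^-+\GG\big(f^-1\{l\ge1,\ n<n_0\}\big).$$
The remainders vanish because $f^-\le Ce^{\epsilon t}$ and $K_{ll}$ multiplies $e^{\epsilon t}$ by at most $\tilde\E e^{-\epsilon\tau}<1$. On axis $l$ the source in the last term is at most $\sigma_l*g_l$, with $\sigma_l$ localized. By (\ref{leib}) and (\ref{gb}), its contribution has mean zero if $l<p$. If $l=p$ the mean is $O(1)$, by (\ref{ubar}) applied to that axis. Therefore
\begin{equation}\label{m3}
\sum_m[H(n,m)]\,\bar v^-(m)\ge(1-\eta)^pc_p\,\psi(n-n_*)-O(1).
\end{equation}
Since $\psi\to\infty$, some $[H(n,m)]$ is positive for large $n$. This gives the positivity assertion.

Let $L''=L'-\log^2L'$. The steps along axis $0$ from a level $n'>L'$ to a level below $L''$ map $f^+$ to at most $Ce^{-c(n'-L'')}f^+$. For large $L'$ this is at most $\eta\,n'^{-2}f^+$. By (\ref{barrier}), the terms with $m<L''$ in (\ref{m2}) thus sum to at most $\eta$ times its right side. By (\ref{ubar}) and (\ref{slow}), these terms are also $O(\eta\psi(n))$ in (\ref{m1}) and (\ref{m3}).

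For $L''\le m\le L'$ we apply the last part of Lemma \ref{diag} to $\bar u(0,\cdot)$ and $\bar v^+$. If $L'$ is large, it gives $\bar u(0,m)=(1+O(\eta))\bar u(0,L')$ and $\bar v^\pm(m)=(1+O(\eta))\bar v(L')$. Combining (\ref{m1})--(\ref{m3}) with (\ref{ZK}), we find
$$\limsup_{n\to\infty}\Big|\frac{[u(p,n)]}{\psi(n)}-c_p\frac{\bar u(0,L')}{\bar v(L')}\Big|\le C\eta.$$
Here $C$ does not depend on $\eta$, and $L'$ does not depend on the mean.

\emph{Uniqueness.} Let $\varrho(n)$ be the difference between the values of $[u(p,n)]$ for two means. Since $\eta$ was arbitrary, $\varrho(n)/\psi(n)\to0$. Taking means in $u=\sigma+Ku$ gives $\bar K_{pp}\varrho=\varrho$. Letting $t\to\infty$ in (\ref{subsuper}) gives $\bar K_{pp}\psi^+<\psi^+$, where $\psi^+(n)=\psi(n+n_*)$. So $|\varrho|/\psi^+$ cannot attain a positive maximum, and $\varrho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
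Write $u(t)=e^{\gamma t}\Pr[\V>t]$.

\emph{Reduction to a finite matrix.} Let $Q_E$ be the restriction of $Q$ to $E\times E$. For localized $\sigma$,
$$\sum_{r\ge0}Q_E^r\sigma=\sum_{r\ge0}\big(\GG(Q_E-K)\big)^r\,\GG\sigma.$$
Use the norm $\sup|f(b,n,t)|/(e^{\delta n/2}g(t))$, with $\delta$ from Lemma \ref{rest}. By that lemma, (\ref{conv}) and (\ref{gb}), the operator $\GG(Q_E-K)$ has norm at most $Ce^{-\delta L/2}$. The constant does not depend on $L$, because $K$ decreases as $L$ increases. We fix $L$ so that this norm is less than one. By Proposition \ref{green} each term of the series is regular at each state, and so is the sum.

By the last part of Lemma \ref{rest} we may also prefix a step from $F\cup\{*\}$. Hence the total weight of the paths from a point of $F\cup\{*\}$ to a given next state in $F$ is regular. So is the weight of the paths that end with $\sigma_0$ and make no such visit. We now eliminate the states of $F$ from (\ref{series}) one at a time, as in Gaussian elimination. This expresses $u$ through finitely many regular functions, using sums, convolutions and the operation $f\mapsto f^\sharp=\sum_{r\ge1}f^{*r}$.

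\emph{The dichotomy.} Consider the nonnegative, locally bounded functions that are either regular or asymptotic to $ct^je^{at}$, with $c>0$, $a\ge0$ and an integer $j\ge0$. By dominated convergence this class is closed under sums and convolutions. We show that it is closed under $\sharp$.

Suppose that $\bar f<1$, so that $f$ is regular. Splitting the convolution as in (\ref{conv}) gives $\|f*f_1\|\le(\bar f+\eta)\|f_1\|+C_\eta\bar f_1$ for all $f_1\ge0$. Hence $\|f^{*r}\|$ decays geometrically, and $f^\sharp$ is regular.

Suppose that $1\le\bar f\le\infty$. Then $e^{-a't}f(t)$ is a probability density for some $a'\ge0$. This density is bounded and decays faster than any power. The key renewal theorem \cite[Chapter XI]{FE} gives $f^\sharp\sim ce^{a't}$.

Thus $u$ belongs to the class. If $u\sim Ct^je^{at}$, then $\E e^{\gamma\V}=\infty$ and we have case 2 with $\theta=\gamma-a$. Here $\theta>0$ because $\V$ is finite.

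\emph{Removing the averages.} Otherwise $u$ is regular, and $\E e^{\gamma\V}<\infty$. Every state $\xi\in E$ can be reached, so $u\ge\phi*\GG\sigma_0(\xi,\cdot)$ for some $\phi\ge0$ with $\bar\phi>0$. Proposition \ref{green} then shows that the common value $C=[u]$ is positive.

Suppose that $u(t_r)/g(t_r)\to0$ along some sequence. Since $u(t+s)\le e^{\gamma s}u(t)$, a mean with slowly growing $S_r$ would then vanish. Hence $u\asymp g$.

Let $\mu_*$ exceed every total jump rate. By uniformization, $e^{\mu_*t}\Pr[\V>t]$ is a power series in $t$ with nonnegative coefficients. Its logarithm is therefore convex in $\log t$, and it is asymptotic to $(\mu_*-\gamma)t$. Convexity allows us to differentiate this relation, so $u'/u\to0$. Thus $u/g$ is asymptotically constant on intervals of bounded length. Each of its limit points is then the value of a mean with slowly growing $S_r$. So $u/g\to C$, which is (\ref{main}).

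Finally, the same proof applies if the numbers of other customers found on arrival are fixed. Every state of $F$ can still be reached. So the case, and the values of $\theta$ and $j$, are determined by the largest of the tails from the states of $F$, and they are unchanged.
\end{proof}

\section{Acyclic networks, heavy traffic and light traffic}

We now prove Theorem \ref{th2}. By Section 5, case 1 holds if the powers of the finite matrix of integrated weights between the states of $F$ are summable. It suffices to check the diagonal entries. So case 1 holds if
\begin{equation}\label{crit}
\int_0^\infty e^{\gamma t}\Pr\nolimits_\xi[\V>t,\text{ and the state at time $t$ is }\xi]\,dt<\infty\qquad\text{for every }\xi.
\end{equation}

\emph{Part 1.} Without cycles, the event in (\ref{crit}) requires the tagged customer to stay at its node $i$ throughout. In equilibrium this node has Poisson input, so it is an $M/M/1$-PS queue with rates $\nu_i=\Lambda_i$ and $\mu_i=M_i$. A customer arriving there creates the state $\xi$ with positive probability \cite{KE}. Since $\gamma\le\gamma_i$, (\ref{crit}) follows from (\ref{PF}).

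For a given route we remove the tagged customer as soon as it departs from the route, and we weight $\sigma_0$ by the probability of completing the route. Only the axes of bottlenecks on the route then occur. A route that contains one member of a chain contains them all. Steps along an axis are unchanged, because a customer that leaves the node never returns. In Lemma \ref{trans}, $\Theta'$ is multiplied by the probability of following the route from $i$ to $j$. The rest of the proof is the same.

\emph{Part 2.} Let $b$ be the node that becomes critical. For $s$ near $s_*$ it is the only bottleneck, and $\gamma$, $\alpha_b$ and $\chi$ tend to zero as $s\uparrow s_*$. At $s=s_*$, with $b$ permanently busy, the other nodes form a stable network. Let $\Phi$ be its function as in Section 3, and put $Z=\Phi(\hat x)e^{-\eta x_b}$ with $\eta$ small and fixed. For $s$ near $s_*$ we have $(\LL+\gamma)Z\le-cZ$ when $\hat x\ne0$, and $h_b\le Z$ when $x_b=0$. By (\ref{hj}), the function $f=h_b+2\chi Z/c$ satisfies
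$$(\LL+\gamma)f\le-\chi Z\quad(\hat x\ne0),\qquad(\LL+\gamma)f\le C\chi e^{-\eta x_b}\quad(\hat x=0,\ x_b>0).$$

Let $\varphi_i=\sum_jG_{ij}/\mu_j$ be the mean remaining requirement of a customer at $i$, so that $\mu_i(P\varphi-\varphi)_i=-1$. Consider $f(x)(1+\eta'\varphi_i)$, where $i$ is the position of the tagged customer. Applying the generator of the tagged process, plus $\gamma$, gives at most
$$(1+\eta'\varphi_i)(\LL+\gamma)f+\frac{\eta'}{x_i}\big(-(1-C\alpha_b)h_b+C\chi Z\big).$$
We choose $\eta'$ small and then $s$ close to $s_*$. The last expression is then at most $-\eta'/(4x_i)$ in every state. Hence $\E_\xi\int_0^\V e^{\gamma t}|X(t)|^{-1}dt<\infty$, which implies (\ref{crit}).

\emph{Part 3.} Let $b$ minimize $M_i$ and lie on a cycle. Its return probability is $r=1-1/G_{bb}>0$. The sojourn time is at least the total service requirement $\mathbf S$. Let $\mathbf S'$ be the service received at other nodes between two successive visits to $b$. Summing over the number of returns shows that $\E e^{\theta\mathbf S}=\infty$ whenever
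$$\frac{r\mu_b}{\mu_b-\theta}\,\E e^{\theta\mathbf S'}\ge1.$$
At $\theta=M_b$ the first factor equals one and the second exceeds one. So the inequality holds for some $\theta<M_b$. As $s\to0$ we have $\gamma\to M_b$. Hence $\E e^{\gamma\V}=\infty$ for small $s$. \qed

\begin{thebibliography}{99}
\bibitem{BL} J.P.C. Blanc, The relaxation time of two queueing systems in series, Stochastic Models 1 (1985), 1--16.
\bibitem{BD} O.J. Boxma and H. Daduna, Sojourn times in queueing networks, in Stochastic Analysis of Computer and Communication Systems (H. Takagi, ed.), North-Holland, 1990, 401--450.
\bibitem{CNW} J. Chover, P. Ney and S. Wainger, Functions of probability measures, J. Analyse Math. 26 (1973), 255--302.
\bibitem{CM} F. Ciucu and S. Mehri, Poly-exp bounds in tandem queues, arXiv:2304.10162.
\bibitem{CFM} E.G. Coffman, G. Fayolle and I. Mitrani, Sojourn times in a tandem queue with overtaking: reduction to a boundary value problem, Stochastic Models 2 (1986), 43--65.
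\bibitem{CMT} E.G. Coffman, R.R. Muntz and H. Trotter, Waiting time distributions for processor-sharing systems, J. ACM 17 (1970), 123--130.
\bibitem{CO} J.W. Cohen, On processor sharing and random service, J. Appl. Probab. 21 (1984), 937.
\bibitem{DW} A.B. Dieker and J. Warren, Series Jackson networks and noncrossing probabilities, Math. Oper. Res. 35 (2010), 257--266.
\bibitem{DSW} P. Dupuis, A.D. Sezer and H. Wang, Dynamic importance sampling for queueing networks, Ann. Appl. Probab. 17 (2007), 1306--1346.
\bibitem{FMMS} G. Fayolle, V.A. Malyshev, M.V. Menshikov and A.F. Sidorenko, Lyapounov functions for Jackson networks, Math. Oper. Res. 18 (1993), 916--927.
\bibitem{FE} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{FL} L. Flatto, The waiting time distribution for the random order service $M/M/1$ queue, Ann. Appl. Probab. 7 (1997), 382--409.
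\bibitem{FM} R.D. Foley and D.R. McDonald, Bridges and networks: exact asymptotics, Ann. Appl. Probab. 15 (2005), 542--586.
\bibitem{GA} A.J. Ganesh, Large deviations of the sojourn time for queues in series, Ann. Oper. Res. 79 (1998), 3--26.
\bibitem{IT} I. Ignatiouk-Robert and D. Tibi, Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks, arXiv:1206.3066.
\bibitem{KE} F.P. Kelly, Reversibility and Stochastic Networks, Wiley, 1979.
\bibitem{KM1} C. Knessl and J.A. Morrison, Heavy-traffic analysis of the sojourn time in a three node Jackson network with overtaking, Queueing Systems 8 (1991), 165--182.
\bibitem{KM2} C. Knessl and J.A. Morrison, Heavy traffic analysis of the sojourn time in tandem queues with overtaking, SIAM J. Appl. Math. 51 (1991).
\bibitem{MZ} M. Mandjes and B. Zwart, Large deviations of sojourn times in processor sharing queues, Queueing Systems 52 (2006), 237--250.
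\bibitem{ME} B. Melamed, Sojourn times in queueing networks, Math. Oper. Res. 7 (1982), 223--244.
\bibitem{PO} F. Pollaczek, La loi d'attente des appels t\'el\'ephoniques, C. R. Acad. Sci. Paris 222 (1946), 353--355.
\bibitem{SF} B. Simon and R.D. Foley, Some results on sojourn times in acyclic Jackson networks, Management Sci. 25 (1979), 1027--1034.
\bibitem{SP} F. Spitzer, Principles of Random Walk, 2nd ed., Springer, 1976.
\bibitem{WV} J. Walrand and P. Varaiya, Sojourn times and the overtaking condition in Jacksonian networks, Adv. Appl. Probab. 12 (1980), 1000--1018.
\bibitem{ZK} Q. Zhen and C. Knessl, On sojourn times in the $M/M/1$-PS model, conditioned on the number of other users, arXiv preprint, February 2009.
\bibitem{ZK2} Q. Zhen and C. Knessl, Asymptotic expansions for the sojourn time distribution in the $M/G/1$-PS queue, arXiv:0902.1199.
\end{thebibliography}

\end{document}
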